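\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,lmodern,microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\hpsi}{\widehat\psi}
\newcommand{\hR}{\widehat R}

\title[Wavetrains in Convex FPUT Chains]{Wavetrains in Convex FPUT Chains:\\ global uniqueness and the four-parameter family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

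\begin{abstract}
We classify the periodic travelling waves with one crest per period in Fermi--Pasta--Ulam--Tsingou chains with an arbitrary strictly convex $C^2$ potential. For every wavenumber in $(0,2\pi)$ and every choice of the least and the greatest strain, there is exactly one such wave, up to a phase shift, the direction of propagation and a Galilean transformation. It is symmetric, nondegenerate, and continuously differentiable with respect to these data. This gives the global four-parameter family on which the modulation theory of the chain rests, with no restriction on amplitude or wavelength. The proof divides the linearised equation by the derivative of the profile, subtracts the generator of dilations, and confines the resulting function to a cone defined by monotonicity conditions. Existence and uniqueness then follow by continuation from the harmonic chain.
\end{abstract}

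\maketitle

\section{Introduction}
For a strictly convex potential $V$ with force law $f=V'$, we consider the Fermi--Pasta--Ulam--Tsingou (FPUT) chain
\begin{equation}\label{chain}
\ddot q_n=f(q_{n+1}-q_n)-f(q_n-q_{n-1})\,,\qquad n\in\mathbb Z\,,
\end{equation}
and its periodic travelling waves
\begin{equation}\label{ansatz}
q_n(t)=\bar r\,n+\bar v\,t+Q(kn-\omega t)\,,\qquad Q(\theta+2\pi)=Q(\theta)\,.
\end{equation}
Here $\bar r$ is the mean strain, $\bar v$ the mean velocity, $k\in(0,2\pi)$ the wavenumber and $\omega>0$ the frequency. The strain profile $u(\theta)=\bar r+Q(\theta+\frac k2)-Q(\theta-\frac k2)$ solves the advance-delay equation
\begin{equation}\label{profile}
\omega^2u''=\Delta_kf(u)\,,\qquad \Delta_kg:=g(\cdot+k)+g(\cdot-k)-2g\,.
\end{equation}
Conversely, a $2\pi$-periodic solution of \eqref{profile} yields a solution \eqref{ansatz} for every $\bar v$: one takes for $\bar r$ the mean of $u$, and recovers $Q$ up to a constant from $\omega^2Q''=f(u(\cdot+\frac k2))-f(u(\cdot-\frac k2))$. Our aim is to determine all solutions of \eqref{profile} with one crest per period.

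Two cases are elementary. If $f(r)=r$, the profiles are sinusoids of arbitrary mean and amplitude, with $\omega=2\sin\frac k2$. If $k=\pi$, then $u(\theta)+u(\theta+\pi)=2\bar r$ and \eqref{profile} becomes the planar Hamiltonian equation
\begin{equation}\label{binary}
\omega^2u''=2f(2\bar r-u)-2f(u)\,.
\end{equation}
The integrable Toda chain also has explicit cnoidal waves \cite{Toda}. In general, however, no phase plane is available for \eqref{profile}.

\vskip0.2truecm
The interest in a classification comes mainly from Whitham's modulation theory. Oscillatory regions of the chain, such as dispersive shocks, are described there as waves \eqref{ansatz} whose parameters vary slowly and obey four conservation laws, see Filip and Venakides \cite{FV} and Dreyer, Herrmann and Mielke \cite{DHM}. To close this system one needs to know that the waves form a single smooth family with four parameters. The question does not arise for quasicontinuum models, whose profiles solve an ordinary differential equation; see \cite{HV} for a recent example.

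The existence theory for \eqref{profile} is well developed. After the work of Friesecke and Wattis \cite{FW} on solitary waves, periodic waves were obtained variationally in \cite{FV,Pankov}, and Herrmann \cite{Herrmann} constructed even unimodal ones for convex potentials. Recent work on travelling waves extends to infinite-range and two-dimensional lattices \cite{HMM,CKBR}. Variational constructions give neither uniqueness nor smooth dependence on parameters. Such information has been obtained in perturbative regimes: for small amplitudes by Iooss \cite{Iooss}, in the Korteweg--de Vries limit by Friesecke and Pego \cite{FP} and by Friesecke and Mikikits-Leitner \cite{FML}, near $k=\pi$ for granular chains by James \cite{James}, and for solitary waves of high energy by Herrmann and Matthies \cite{HM19}. The closest global result known to us is \cite{HM21}, where Herrmann and Matthies use Krein--Rutman arguments to prove uniqueness of unimodal solitary profiles for convolution equations whose nonlinearity is piecewise linear with two slopes. In the introduction of that paper, the four-parameter family of periodic FPUT waves is stated as an expectation, and the description of the solution set and of its linearisation is singled out as an open problem. We solve this problem for single-crested periodic waves.

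\vskip0.2truecm
Our standing assumption is that
\begin{equation}\label{range}
J\subset\R\ \text{ is an open interval}\,,\qquad f\in C^1(J)\ \text{ is strictly increasing}\,.
\end{equation}
No growth condition and no sign of $V'''$ are required, and $V''$ may vanish. Thus \eqref{range} covers the Toda potential, the quartic potentials $\frac12r^2+\frac b4r^4$ with $b>0$, and the powers $|r|^q$ with $q\ge2$. It also covers the cubic, Morse and Lennard-Jones potentials on their intervals of convexity, and Hertzian chains whose beads stay in contact.

By a \emph{wavetrain} of wavenumber $k$ we mean a pair $(\omega,u)$, where $\omega>0$ and $u:\R\to J$ is a $2\pi$-periodic $C^2$ solution of \eqref{profile} which increases strictly on one arc of the circle and decreases strictly on the complementary arc. A wavetrain is \emph{centred} if $u$ is even and decreases on $[0,\pi]$. Set
\[
\cD:=\{(k,m,M):\ 0<k<2\pi,\ \ m,M\in J,\ \ m<M\}\,.
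\]

\begin{theorem}[Existence and global uniqueness]\label{thm:main}
Assume \eqref{range}.
\begin{enumerate}
\item Every wavetrain is a translate of a centred one.
\item For every $(k,m,M)\in\cD$ there is exactly one centred wavetrain $(\omega,u)$ of wavenumber $k$ with $\min u=m$ and $\max u=M$.
\item The map $(k,m,M)\mapsto(\omega,u)$ is of class $C^1$ from $\cD$ to $\R\times C^2_{\rm per}$.
\end{enumerate}
\end{theorem}

The choice of coordinates matters. The parameters $(\bar r,k,\omega)$ customary in modulation theory cannot serve in general, even for anharmonic chains. Indeed, for the cubic potential equation \eqref{binary} is linear, and $\omega^2=4f'(\bar r)$ whatever the amplitude.

Theorem~\ref{thm:main} rests on a complete description of the linearised problem.

\begin{theorem}[Nondegeneracy]\label{thm:nondeg}
Assume \eqref{range} and let $(\omega,u)$ be a centred wavetrain. The solutions $(\dot\omega,z)\in\R\times C^2_{\rm per}$ of
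\begin{equation}\label{linearised}
\omega^2z''+2\omega\dot\omega\,u''=\Delta_k\big(f'(u)z\big)
\end{equation}
form the three-dimensional space
\[
\operatorname{span}\{(0,u'),\ (\partial_m\omega,\partial_mu),\ (\partial_M\omega,\partial_Mu)\}\,.
\]
In particular, a solution with $z(0)=z(\pi)=0$ is a multiple of $(0,u')$.
\end{theorem}

\begin{corollary}[The four-parameter family]\label{cor:family}
Modulo phase shifts and rigid displacements of the chain, the waves \eqref{ansatz} with a single-crested strain profile form one $C^1$ family, parametrised bijectively by $(\bar v,k,m,M)\in\R\times\cD$. No other $2\pi$-periodic solutions of \eqref{profile} bifurcate from this family in $\R^2\times C^2_{\rm per}$.
\end{corollary}

For wavelengths of at least four lattice sites, the proof also shows that two qualitative features of the harmonic dispersion relation persist at every amplitude.

\begin{proposition}[Frequency response]\label{prop:frequency}
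For $(k,m,M)\in\cD$ with $k\le\frac\pi2$, one has $0<\partial_k\omega<\omega/k$. Hence, at fixed extreme strains, the frequency increases and the phase speed decreases on $(0,\frac\pi2]$.
\end{proposition}

The strategy is taken from Cassani and Romani \cite[Section~3]{CR}, who prove uniqueness for Hamiltonian elliptic systems and in turn credit a preprint of Cassani and Zhang. They divide the linearised system by the positive solution and obtain an operator which preserves monotone functions. The decisive eigenfunction is therefore monotone, and comparison with the generator of dilations excludes a kernel. Compactness and continuation to a known case then give uniqueness.

Here we divide by $-u'$ and subtract the dilation. The resulting function $\delta$ measures how the time needed to reach a given strain changes along a variation of the wave. We show that $\delta$ lies in a cone defined by monotonicity conditions, which forces the wavenumber to vary. Two new difficulties appear. First, monotonicity in \cite{CR} comes from the total positivity of a Green kernel, and this property fails for our kernel, see Remark~\ref{rem:TP}. For $k\le\frac\pi2$ we replace it by a Wronskian identity near the crest and the trough. Second, for $k>\frac\pi2$ a single bond interacts across both the crest and the trough, and that identity loses its sign. We then use a larger cone, which combines an inequality between neighbouring bonds with a one-sided Lipschitz bound.

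We do not address dynamical stability, the hyperbolicity of the modulation equations, or profiles with several crests per minimal period.

\vskip0.2truecm
\paragraph{\textbf{Organisation of the paper.}}
Section~\ref{sec:prelim} contains the convolution form of \eqref{profile} and the symmetry of wavetrains. The cone argument for the linearised problem is carried out in Section~\ref{sec:linear}. In Section~\ref{sec:global} we prove compactness and deduce the results stated above.

\vskip0.2truecm
\paragraph{\textbf{Notation.}}
We write $t_+=\max\{t,0\}$, $x\wedge y=\min\{x,y\}$ and $x\vee y=\max\{x,y\}$. Intervals have positive length. For the functions $\delta,\gamma,\phi,\psi,\hpsi$ of Section~\ref{sec:linear}, a subscript denotes evaluation, so that $\delta_y=\delta(y)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The convolution formulation}
Since $\Delta_k=\Delta_{2\pi-k}$ on $2\pi$-periodic functions, we may assume $0<k\le\pi$. Set
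\[
x=\frac\theta k\,,\qquad \ell=\frac\pi k\ge1\,,\qquad \eps=\ell-1\,,\qquad \sigma=\frac{\omega^2}{k^2}\,,\qquad \Delta=\Delta_1\,.
\]
From now on periodic means $2\ell$-periodic, unless stated otherwise. The tent function $\Lambda(x)=(1-|x|)_+$ satisfies
\begin{equation}\label{tent}
(\Lambda*g)'(x)=\int_x^{x+1}g-\int_{x-1}^xg\,,\qquad(\Lambda*g)''=\Delta g
\end{equation}
for continuous $g$. Thus \eqref{profile} takes the equivalent forms
\begin{equation}\label{scaled}
\sigma u''=\Delta f(u)\qquad\Longleftrightarrow\qquad\sigma u=\Lambda*f(u)+\mathrm{const}\,.
\end{equation}
If $g$ is odd and periodic, then $\Lambda*g(x)=\int_0^\ell K(x,y)g(y)\dd y$ for $x\in[0,\ell]$, where $K(x,y)=\Lambda(x-y)-\Lambda(x+y)-\Lambda(2\ell-x-y)$. Explicitly,
\begin{equation}\label{kernel}
K(x,y)=\begin{cases}
2(x\wedge y)\,,&x+y\le1\,,\\
(1-|x-y|)_+\,,&1\le x+y\le1+2\eps\,,\\
2(\ell-x\vee y)\,,&x+y\ge1+2\eps\,.
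\end{cases}
\end{equation}
For $0<y<\ell$, let $g_y$ be the convolution of $\Lambda$ with the periodic extension of $\mathbf 1_{(-y,y)}$. It is even, and
\begin{equation}\label{gy}
g_y'=-K(\cdot,y)\ \text{ on }[0,\ell]\,,\qquad g_y(0)=1-(1-y)_+^2\,,\qquad g_y(\ell)=(y-\eps)_+^2\,.
\end{equation}

\begin{remark}\label{rem:TP}
The kernel $K$ is in general not totally positive of order two. For $\ell\ge2$,
\[
K(\tfrac14,\tfrac12)K(\tfrac12,\tfrac34)-K(\tfrac14,\tfrac34)K(\tfrac12,\tfrac12)=\tfrac38-\tfrac12<0\,.
\]
\end{remark}

\subsection{Positivity and symmetry}
We shall use that $h\mapsto h/\sin kx$ is bounded from the periodic $C^2$ functions vanishing at $0$ and $\ell$ into the periodic $C^1$ functions.

\begin{lemma}\label{lem:positive}
Let $g\not\equiv0$ be continuous, odd, periodic and nonnegative on $[0,\ell]$, and let $h=\Lambda*g$. Suppose that $g$ does not vanish identically on any subinterval of $(0,\ell)$ on which $h>0$. Then $h/\sin kx>0$ on $[0,\ell]$.
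\end{lemma}
\begin{proof}
By \eqref{kernel}, $K\ge0$, and $K(x,y)>0$ if $x,y\in(0,\ell)$ and $|x-y|<1$. The open set $\Omega=\{x\in(0,\ell):h(x)>0\}$ is therefore nonempty. Since $\{g>0\}$ is dense in $\Omega$, every point of $(0,\ell)$ at distance less than $1$ from $\Omega$ belongs to $\Omega$. Hence $\Omega=(0,\ell)$. Finally, \eqref{tent} gives $h'(0)=2\int_0^1g>0$ and $h'(\ell)=-2\int_{\ell-1}^\ell g<0$.
\end{proof}

The second part of the next lemma is a one-dimensional form of the continuous Steiner symmetrisation argument of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}.

\begin{lemma}[Strict monotonicity and symmetry]\label{lem:symmetry}
Assume \eqref{range}.
\begin{enumerate}
\item Let $\sigma>0$ and let $u$ be a nonconstant even periodic solution of \eqref{scaled} which is nonincreasing on $[0,\ell]$. Then $-u'/\sin kx>0$ on $[0,\ell]$. In particular $u$ is a centred wavetrain.
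\item Every wavetrain is a translate of a centred one.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma~\ref{lem:positive} to $g=-(f(u))'/\sigma$ and $h=-u'$. Its hypothesis holds because $f$ is strictly increasing.

For (2), restrict $u$ to a period between two consecutive minima. For $t$ strictly between the extreme values of $f(u)$, the set $\{f(u)>t\}$ is an interval $(c_t-X_t,c_t+X_t)$ with $0<X_t<\ell$. The functions $c_t,X_t$ are continuous and bounded, and $|c_t-c_s|\le|X_t-X_s|$ since the intervals are nested. The layer-cake formula gives $\sigma u(x)=\int g_{X_s}(x-c_s)\dd s+\mathrm{const}$. Evaluating at $x=c_t\pm X_t$, we find
\[
\int\Phi(t,s)\dd s=0\,,\qquad\Phi(t,s):=g_{X_s}(c_t-c_s+X_t)-g_{X_s}(c_t-c_s-X_t)\,.
\]
Now $\Phi(t,s)$ is the derivative at $c_t-c_s$ of the even function $\mathbf 1_{(-X_t,X_t)}*g_{X_s}$, which is symmetric in $t$ and $s$. Thus $\Phi(s,t)=-\Phi(t,s)$, and so $\iint(c_t-c_s)\Phi(t,s)\dd s\dd t=0$. On the other hand, if $X_t\le X_s$ and $c=|c_t-c_s|$, then $c+X_t\le X_s$, and \eqref{gy} yields
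\[
(c_t-c_s)\Phi(t,s)=-c\int_{|c-X_t|}^{c+X_t}K(x,X_s)\dd x\le0\,.
\]
The inequality is strict if $c>0$ and $X_s-X_t<1$. Hence $c_t$ is locally constant, thus constant, and $u$ is even about this point.
\end{proof}

\section{The linearised problem: a cone of monotone functions}\label{sec:linear}

Fix $\ell\ge1$. We call $p$ \emph{admissible} if $p(x)=b(x)\sin kx$, where $b$ is continuous, even, periodic and nonnegative, and does not vanish identically on any interval. We then put
\[
U=\Lambda*p\,,\qquad a=p/U\,.
\]
By Lemma~\ref{lem:positive}, $U/\sin kx$ is a positive $C^1$ function, so $a$ is continuous. A centred wavetrain gives the admissible function $p=-(f(u))'/\sigma$, for which $U=-u'$ and $a=f'(u)/\sigma$.

Let $\mathcal X$ be the space of even periodic $C^2$ functions vanishing at $0$ and $\ell$, and let $\mathcal Y$ be the space of even periodic continuous functions of mean zero. We study the equation
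\begin{equation}\label{L}
\cL_p(z,\kappa,\mu):=z''-\Delta(az)-\kappa U'-\mu\big(p(\cdot+1)-p(\cdot-1)\big)=0
\end{equation}
for $(z,\kappa,\mu)\in\mathcal X\times\R^2$. At a wavetrain, \eqref{L} is the linearisation of \eqref{profile} with respect to $(u,\omega,k)$ at fixed extreme strains, with
\begin{equation}\label{dictionary}
\kappa=2\dot\omega/\omega\,,\qquad\mu=-\dot k/k\,.
\end{equation}
The map $z\mapsto z''$ is injective from $\mathcal X$ to $\mathcal Y$ with range of codimension one, and the other terms are compact. Hence $\cL_p:\mathcal X\times\R^2\to\mathcal Y$ is Fredholm of index $1$. Our goal is to show that $\mu\ne0$ for every nonzero solution.

\subsection{The quotient and the dilation identities}
To a solution of \eqref{L} we associate
\begin{equation}\label{delta}
\delta(x)=\frac{z(x)}{U(x)}-\frac\kappa2x\,,\qquad\nu=\mu+\frac\kappa2\,,\qquad S(x)=\delta(x+1)-\delta(x)+\nu\,,
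\end{equation}
together with
\[
D=\delta(\ell)=-\frac{\kappa\ell}2\,,\qquad\gamma=D-\delta\,,\qquad E=D+\nu\,.
\]
The function $\delta$ is $C^1$ and odd, $\gamma$ is odd about $\ell$, and $(\delta,\nu)=0$ only for the zero solution. The function $S$ is periodic and even about $-\frac12$, and
\begin{equation}\label{meanS}
\frac1{2\ell}\int_0^{2\ell}S=\frac D\ell+\nu=\mu\,.
\end{equation}

The problem has a \emph{reflection symmetry} which exchanges crest and trough: if $(z,\kappa,\mu)$ solves \eqref{L} for $p$, then $(-z(\ell-\cdot),\kappa,\mu)$ solves it for $p(\ell-\cdot)$. This replaces $\delta$ by $\gamma(\ell-\cdot)$, $\gamma$ by $\delta(\ell-\cdot)$ and $S$ by $S(\eps-\cdot)$, and it preserves $\nu$, $D$ and $E$.

We say that a function $G$ on $[0,\ell]$ is \emph{null} if $\int_0^\ell Gp=0$.

\begin{lemma}\label{lem:identities}
Every solution of \eqref{L} satisfies
\begin{align}
(U^2\delta')'(x)&=U(x)\big[p(x+1)S(x)-p(x-1)S(x-1)\big]\,,\label{wronskian}\\
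U(x)\delta'(x)&=\int_x^{x+1}p(y)(\delta_y-\delta_x+\nu)\dd y+\int_{x-1}^xp(y)(\delta_x-\delta_y+\nu)\dd y\,.\label{first}
\end{align}
Moreover, with $w(y)=\min\{y,\ell-y,1,\eps\}$ and $0\le s\le1$, the following functions are null:
\begin{align}
N(y)&=(1-y)_+\delta_y+(y-\eps)_+\gamma_y-\nu w(y)\,,\label{N}\\
R_s(y)&=K(s,y)\delta_s+2(s-y)_+\delta_y-(s-|y-1|)_+(E-\gamma_y)\label{Rs}\\
&\qquad+(s+y-1-2\eps)_+(E+\gamma_y)\,.\notag
\end{align}
\end{lemma}
\begin{proof}
Let $Z=U\delta=z-\frac\kappa2xU$. It is even and $C^2$, and it vanishes at $0$ and $\ell$. From \eqref{L} and $U''=\Delta p$ we obtain
\begin{equation}\label{Z2}
Z''(x)=p(x+1)(\delta_{x+1}+\nu)+p(x-1)(\delta_{x-1}-\nu)-2p(x)\delta_x\,.
\end{equation}
Since $U^2\delta'=UZ'-U'Z$, this gives \eqref{wronskian}. Next,
\begin{equation}\label{Z1}
Z'(x)=\int_x^{x+1}p\,(\delta+\nu)-\int_{x-1}^xp\,(\delta-\nu)=\big(\Lambda*(p\delta)\big)'(x)+\nu\int_{x-1}^{x+1}p\,,
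\end{equation}
because both sides have the same derivative and vanish at $0$. Subtracting $U'\delta$ and using \eqref{tent} gives \eqref{first}.

Now integrate \eqref{Z1} over $[0,\ell]$. By parity and $U(\ell)=0$,
\[
\Lambda*(p\delta)(0)=2\int_0^\ell(1-y)_+p\delta\,,\qquad\Lambda*(p\delta)(\ell)=-2\int_0^\ell(y-\eps)_+p\gamma\,.
\]
For $x\in[0,\ell]$, oddness about $0$ and $\ell$ reduces $\int_{x-1}^{x+1}p$ to the integral over those $y\in[0,\ell]$ with $|y-1|<x<\ell-|y-\eps|$. This range of $x$ has length $2w(y)$. Hence $N$ is null.

Finally, \eqref{Z2} reads $Z''(x)=g(1+x)+g(1-x)-2p(x)\delta_x$ with $g=p\,(\delta+\nu)$. Integrating twice from $0$, we get
\[
U(s)\delta_s=-2\int_0^s(s-y)p(y)\delta_y\dd y+\int_0^2(s-|y-1|)_+g(y)\dd y\,.
\]
For $y\in[0,\ell]$ one has $g(y)=p(y)(E-\gamma_y)$ and $g(2\ell-y)=-p(y)(E+\gamma_y)$. Folding the part $y>\ell$ of the last integral onto $[0,\ell]$ shows that $R_s$ is null.
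\end{proof}

For $\ell>1$, let $\cC$ be the closed cone of pairs $(\delta,\nu)$ defined by
\begin{alignat}{2}
&S\ge0\,,\qquad\nu\ge0\,,\qquad\delta'\ge0\ \text{ on }[1,\ell-1]\,,&\qquad&\text{if }\ell\ge2\,,\label{conelong}\\
&S\ge0\,,\qquad\eps\delta'+E\ge0\ \text{ on }[\eps,1]\,,&&\text{if }1<\ell<2\,.\label{coneshort}
\end{alignat}
Let $\cC^\circ$ be the set on which all these inequalities are strict at every point. It is open for the norm of $C^1[0,\ell]\times\R$. We say that a solution of \eqref{L} belongs to $\cC$ or $\cC^\circ$ when its pair $(\delta,\nu)$ does.

\begin{proposition}[Strictness in the cone]\label{prop:strict}
Let $\ell>1$ and let $p$ be admissible. Every nonzero solution of \eqref{L} which belongs to $\cC$ belongs to $\cC^\circ$.
\end{proposition}

The proof occupies the next two subsections, and starts from a common observation. If $0\le x\le1\wedge\eps$, then $p(x+1)\ge0\ge p(x-1)$. Since $U^2\delta'$ vanishes at $0$, identity \eqref{wronskian} and the reflection symmetry show that
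\begin{equation}\label{outer}
S\ge0\quad\Longrightarrow\quad\delta'\ge0\ \text{ on }[0,1\wedge\eps]\cup[\ell-1\wedge\eps,\ell]\,.
\end{equation}

\subsection{Long waves}
\begin{proof}[Proof of Proposition~\ref{prop:strict} for $\ell\ge2$]
By \eqref{conelong} and \eqref{outer}, $\delta$ is nondecreasing on $\R$, so $\delta,\gamma\ge0$ on $[0,\ell]$. Suppose that $\nu=0$. Since $N$ is null, $\delta=0$ on $[0,1]$. Let $x_0\ge1$ be the largest zero of $\delta$ in $[0,\ell-1]$. Then $\delta'(x_0)=0$, and \eqref{first} gives $\delta=0$ on $[x_0,x_0+1]$. Thus $x_0=\ell-1$ and $\delta\equiv0$, which is excluded. Hence $\nu>0$. It follows that $S\ge\nu>0$, and \eqref{first} gives $\delta'>0$ on $[1,\ell-1]$.
\end{proof}

\subsection{Short waves}
In this subsection $0<\eps<1$, and we fix a nonzero solution of \eqref{L} satisfying \eqref{coneshort}. Each strict inequality will follow from a pointwise bound on a suitable combination of the null functions \eqref{N}--\eqref{Rs}. Set
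\[
\phi_y=\frac{(y\wedge1-\eps)_+}\eps\,,\qquad\alpha(y)=Ey-\eps\delta_y\,,\qquad\beta(y)=E(\ell-y)-\eps\gamma_y\,.
\]

\begin{lemma}\label{lem:bounds}
One has $E>0$. If the solution is normalised by $E=1$, then on $[0,\ell]$:
\begin{enumerate}[label=\rm(\roman*)]
\item $\psi_y:=\delta_y+\phi_y$ is nonnegative and nondecreasing, and $\hpsi_y:=\gamma_y+\phi_{\ell-y}$ is nonnegative and nonincreasing;
\item $0\le\delta\le1$ on $[0,\eps]$, and $0\le\gamma\le1$ on $[1,\ell]$;
\item $\gamma_y\le1+\delta_{1-y}$ for $y\le1$, and $\delta_y\le1+\gamma_{\ell+\eps-y}$ for $y\ge\eps$;
\item $\alpha,\beta\ge-\eps(\delta_\eps\vee\gamma_1)\ge-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
The parities of $\delta$ and $\gamma$ give
\begin{equation}\label{Sforms}
\begin{aligned}
S(y)&=E-\delta_y-\gamma_{y+1}\,,&&0\le y\le\eps\,,\\
S(-y)&=E+\delta_{1-y}-\gamma_y\,,&&0\le y\le1\,,\\
S(y)&=E+\gamma_{\ell+\eps-y}-\delta_y\,,&&\eps\le y\le\ell\,.
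\end{aligned}
\end{equation}
By \eqref{outer} and the first line, $0\le\delta\le\delta_\eps\le E$ on $[0,\eps]$ and $0\le\gamma\le\gamma_1\le E$ on $[1,\ell]$. The other two lines give $\beta(y)\ge\alpha(1-y)$ for $y\le1$ and $\alpha(y)\ge\beta(\ell+\eps-y)$ for $y\ge\eps$. Thus $t\mapsto\alpha(t)\wedge\beta(\ell-t)$ does not increase when $t$ is replaced by $t-\eps$. By iteration, $\alpha,\beta\ge-\eps(\delta_\eps\vee\gamma_1)$ on $[0,\ell]$.

If $E=0$, this bound gives $\delta\le0$, while \eqref{coneshort} and \eqref{outer} give $\delta'\ge0$. Then $(\delta,\nu)=0$, which is excluded. So $E>0$. Now (i) follows from \eqref{coneshort} and \eqref{outer}, and the other assertions have just been proved.
\end{proof}

From now on $E=1$, so that $\nu+\delta_y=1-\gamma_y$. The labels (i)--(iv) refer to Lemma~\ref{lem:bounds}.

\begin{lemma}\label{lem:S}
One has $S>0$ on $\R$.
\end{lemma}
\begin{proof}
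By evenness about $-\frac12$, periodicity and reflection, it suffices to exclude zeros in $[-\frac12,\eps]$.

\smallskip
\noindent\textit{Step 1: No zero in $[0,\eps]$.}
Suppose that $S(x)=0$ with $0\le x\le\eps$, that is, $\delta_x+\gamma_{x+1}=1$. With $\chi(y)=(x-|y-1|)_+$, formula \eqref{Rs} becomes
\[
R_x(y)=\big(K(x,y)-\chi(y)\big)\delta_x+2(x-y)_+\delta_y-\chi(y)(\delta_y-\delta_{x+1})\,.
\]
Where $\chi>0$, \eqref{kernel} and (i) give
\[
K(x,y)-\chi(y)=2(1-x\vee y)_+\,,\qquad\delta_y-\delta_{x+1}\le\frac{(1-\eps\vee y)_+}\eps\le\frac{(1-x\vee y)_+}\eps\,.
\]
Since $\chi\le x$, it follows that $R_x\ge(K(x,\cdot)-\chi)(\delta_x-\frac x{2\eps})$ on $[0,\ell]$. For $x>0$ the first factor is nonnegative, and it is positive for small $y>0$. As $R_x$ is null, $\delta_x\le\frac x{2\eps}$; this also holds for $x=0$. By reflection, $\gamma_{x+1}\le\frac{\eps-x}{2\eps}$. Adding the two bounds gives $1\le\frac12$, a contradiction.

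\smallskip
\noindent\textit{Step 2: A null function attached to a zero in $[-\frac12,0]$.}
Suppose that $S(-x)=0$ with $0\le x\le\frac12$. Write $s'=1-s$, and let $\sum$ denote the sum of the two terms $s=x$ and $s=x'$. The assumption reads
\begin{equation}\label{touch}
\textstyle\sum\delta_s=-\nu\,.
\end{equation}
Consider the null function $A=2N-R_x-R_{x'}$. For fixed $y\in[0,\ell]$ put
\[
h_s=(y-s)_+-(y-s-2\eps)_+-(y-s-1)_+\,.
\]
We use the elementary identities
\begin{gather*}
w(y)=y-(y-\eps)_+-(y-1)_+\,,\\
(s-|y-1|)_+=(y-s')_+-2(y-1)_++(y-s-1)_+\,,\\
K(x,y)+h_x=K(x',y)+h_{x'}=2y-\textstyle\sum\big[(y-s)_++(y-s-2\eps)_+\big]\,.
\end{gather*}
Together with \eqref{touch}, they give
\begin{equation}\label{A}
\begin{aligned}
A(y)={}&2w\delta_y+2(y-\eps)_+-2\nu(y-1)_+\\
&-\textstyle\sum\big[h_s(\delta_y-\delta_s)+2(y-s-2\eps)_+-\nu(y-s-1)_+\big]\,.
\end{aligned}
\end{equation}
We shall show that $A\ge0$, with strict inequality on an interval. This is impossible for a null function. Set
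\[
\eta=\ell-y\,,\qquad\rho_s=(\eps+\eta-s)_+\,,\qquad\lambda_s=(\eps-\eta-s)_+\,.
\]
If $y>x'$, then for both values of $s$
\begin{equation}\label{hs}
h_s=2\eps-\rho_{s'}-\lambda_s\,,\qquad(y-s-2\eps)_+=y-s-2\eps+\rho_{s'}\,,\qquad(y-s-1)_+=\lambda_s\,.
\end{equation}

\smallskip
\noindent\textit{Step 3: The range $y\le1$.}
Here $w=y\wedge\eps$ and $h_s=(y-s)_+\wedge2\eps\le2w$. Let $c=h_x+h_{x'}-2w$.

If $c\le0$ and $y\le x+2\eps$, then
\[
A=-c\,\delta_y+\textstyle\sum h_s\delta_s+2(y-\eps)_+\ge-2w\phi_y+2(y-\eps)_+=0\,,
\]
by (i) and because $h_s>0$ only if $s<y$.

If $c\le0$ and $y>x+2\eps$, then $h_x=2\eps$ and $h_{x'}=0$, so $A=2\eps\delta_x+2(x+\eps)>0$ by (i).

If $c>0$, then $y>x'$ and $y>\eps$. From \eqref{touch}, \eqref{A} and \eqref{hs} we obtain
\[
A=c\,(1+\gamma_y)+\textstyle\sum\rho_s\delta_s+2\eta\,,\qquad c+\sum\rho_s=2\eps\,.
\]
By (i), $\gamma_y\ge-\eta/\eps$, and also $\delta_s\ge-\eta/\eps$ whenever $\rho_s>0$. Hence $A\ge c>0$.

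\smallskip
\noindent\textit{Step 4: The range $1<y<\ell$.}
Here $0<\eta<\eps$ and $w=\eta$. By \eqref{touch}, $\delta_y-\delta_s=1-\gamma_y+\delta_{s'}$. Inserting this and \eqref{hs} in \eqref{A}, we find $A=(1-\gamma_y)A_0+\gamma_yA_1$, where
\[
A_0=\textstyle\sum\big[2\eta-(\rho_s-\lambda_s)(1-\delta_s)\big]\,,\qquad A_1=4\eps+2\eta-2\sum\rho_s+\sum(\rho_s-\lambda_s)\delta_s\,.
\]
By (ii) this is a convex combination. If $s\le\eps$, then $\delta_s\ge0$ and $0\le\rho_s-\lambda_s\le2\eta$, the last inequality being strict when $s>\eps-\eta$. If $s>\eps$, then $\lambda_s=0$ and $\rho_s<\eta$, and (i) gives
\[
-\rho_s\delta_s\le\rho_s\frac{s-\eps}\eps\le\eta\wedge(1-\eps)\,,
\]
since $s<2\eps$ whenever $\rho_s>0$. Thus $A_0\ge0$, and $A_0>0$ when $\eta>\eps-x'$.

It remains to consider $A_1$. If $\rho_{x'}>0$, then $\sum\rho_s=2\eps+2\eta-1$, and $A_1\ge2-2\eta-2(1-\eps)>0$. If $\rho_{x'}=0$, then $A_1\ge4\eps+2\eta-\max\{2\eps+2\eta,3\eta\}>0$. We conclude that $A\ge0$ on $[0,\ell]$, and that $A>0$ for $y>1$ close to $1$.
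\end{proof}

\begin{lemma}\label{lem:lip}
One has $\eps\delta'+1>0$ on $[\eps,1]$.
\end{lemma}
\begin{proof}
At the endpoints this follows from \eqref{outer}, so let $\eps<x<1$. Folding \eqref{first} onto $[0,\ell]$ gives $U(x)\delta'(x)=-\int_0^\ell Hp$. Hence $U(x)(\eps\delta'(x)+1)=\int_0^\ell\Xi p$ with $\Xi=K(x,\cdot)-\eps H$, where
\begin{equation}\label{table}
\begin{array}{c|c|c}
&H(y)&\Xi(y)\\\hline
x+y<1&2\delta_{x\wedge y}&2\alpha(x\wedge y)\\
1<x+y<1+2\eps&\delta_{x\wedge y}+\gamma_{x\vee y}-1&\alpha(x\wedge y)+\beta(x\vee y)\\
x+y>1+2\eps&2\gamma_{x\vee y}&2\beta(x\vee y)
\end{array}
\end{equation}
It suffices to find a function $F$, equal to a positive multiple of $\Xi$ plus a null function, which is nonnegative almost everywhere and positive on an interval. Besides $N$ and $R_s$, we use the null function obtained from $R_\eps$ by reflection:
\[
\hR(y)=K(1,y)\gamma_1+2(y-1)_+\gamma_y-(\eps-|y-\eps|)_+(1-\delta_y)\,.
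\]
The three cases below cover all $x\in(\eps,\frac\ell2]$, which is enough by reflection.

\smallskip
\noindent\textit{Case 1: $\frac12\le x\le\frac12+\eps$.}
Take $F=\Xi+2\eps N$. This choice and this range of $x$ are invariant under reflection, so we need only prove $F(y)\ge0$ for $y<x$. The third row of \eqref{table} does not occur for such $y$. With $d=(y-\eps)_+\le\frac12$, substitution of $\nu=1-\delta_y-\gamma_y$ in \eqref{N} gives
\[
\eps N(y)=\eps\big[(1-d)\psi_y+y\hpsi_y\big]-y-d(1-2y)\,.
\]
If $y<1-x$, then
\[
F=2d\,(2y-\eps\psi_y)+2\eps y\hpsi_y\ge0\,,
\]
because $2y-\eps\psi_y=\alpha(y)+\eps\ge0$ when $d>0$, by (iv). If $1-x<y<x$, then
\begin{equation}\label{central}
F=2(1-x)+(\eps-y)_++2d(2y-1)+\eps\big[(1-2d)\psi_y+2y\hpsi_y-\hpsi_x\big]\,.
\end{equation}
For $y\ge\frac12$ this is at least $2(1-x)>0$, by (i). For $y<\frac12$ we use $\hpsi_y\ge\hpsi_x$, $d\le y$, and the bound
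\[
\eps\hpsi_x=\eps\gamma_x+1-x\le\eps+\eps\psi_y+1-x\,,
\]
which follows from (iii) and (i). Then \eqref{central} yields
\[
F\ge(1+2y)(1-x)+(\eps-y)_+-(1-2y)(2d+\eps)\,.
\]
If $y\le\eps$, the right-hand side equals $1-x+2y(\frac12+\eps-x)\ge0$. If $y>\eps$, it is nonnegative because $1-x\ge\frac12(1-2y)$ and $\frac12(1+2y)\ge2y\ge2d+\eps$. Finally, after a reflection we may assume $x\ge\frac\ell2>\frac12$, and then $F>0$ on $(\frac12,x)$.

\smallskip
\noindent\textit{Case 2: $x\le\frac12$ and $x\le2\eps$.}
Let $\xi=x/\eps$ and $T=R_x-xH$, and take
\[
F=\xi\,\Xi+R_x+\hR=\xi K(x,\cdot)+T+\hR\,.
\]
With $\eta=\ell-y$, formulas \eqref{kernel}, \eqref{Rs} and \eqref{table} give
\[
T(y)=\begin{cases}
2y(\delta_x-\delta_y)\,,&y<x\,,\\
0\,,&x<y<1-x\,,\\
(1-y)(\delta_x+1-\gamma_y)\,,&1-x<y<1\,,\\
(\eps-\eta)(1-\gamma_y-\delta_x)\,,&x-\eps<\eta<\eps\,,\\
2\eta(\delta_x-1)-2\eps\gamma_y\,,&\eta<x-\eps\,.
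\end{cases}
\]
Let $y<1$. By (i), $\delta_x-\delta_s\ge1-\xi$ for $0\le s\le x$, and by (iii), $1-\gamma_y\ge-\delta_{1-y}$. Hence $T(y)\ge(1-\xi)K(x,y)$. Moreover,
\[
\hR(y)\ge-(\eps-|y-\eps|)_+(1+\phi_y)\ge-(y\wedge\eps)\,.
\]
Since $K(x,y)\ge x\wedge y$ for these $y$, we obtain $F\ge K(x,y)-y\wedge\eps\ge0$, with strict inequality for $0<y<\eps$.

Let $y>1$. Since $\eps<\frac12$, we have $\hR=2\eta\gamma_1+2(\eps-\eta)\gamma_y\ge2\eps\gamma_y$. If $\eta>x-\eps$, then (iii) and (i) give $\delta_x\le1+\gamma_y$, so that $F\ge(\eps-\eta)(1+\gamma_y-\delta_x)\ge0$. If $\eta<x-\eps$, then $K(x,y)=2\eta$, and $F\ge2\eta(\xi+\delta_x-1)=2\eta\psi_x\ge0$.

\smallskip
\noindent\textit{Case 3: $2\eps\le x\le1-\eps$.}
Here $\eps\le\frac13$. Take $F=\Xi+R_\eps+\hR$. This choice and this range of $x$ are again invariant under reflection, so we may assume $y\le\frac\ell2\le1-\eps$. Then
\[
R_\eps+\hR=2(y\wedge\eps)\delta_\eps+(y\wedge2\eps)\gamma_1+2(\eps-y)_+\delta_y-(\eps-|y-\eps|)_+(1-\delta_y)\,.
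\]
If $0<y<\eps$, this is at least $2\eps\delta_y-y$, while $\Xi=2y-2\eps\delta_y$. So $F\ge y>0$.

If $\eps<y<2\eps$, put $d=y-\eps$ and note that $1-\delta_y\ge-\gamma_1$ by (iii) and (i). In the first row of \eqref{table},
\[
F=2d+y(1-\delta_y)+2\eps\delta_\eps+y\gamma_1\ge0\,.
\]
In the second row, by (iv),
\[
F=d+d(1-\delta_y)+2\eps\delta_\eps+y\gamma_1+\beta(x)\ge2\eps\delta_\eps+\eps\gamma_1+\beta(x)\ge0\,.
\]
The third row does not occur.

If $y>2\eps$, then $F=\Xi+2\eps(\delta_\eps+\gamma_1)\ge0$, again by (iv).
\end{proof}

Lemmas~\ref{lem:S} and~\ref{lem:lip} prove Proposition~\ref{prop:strict} for $1<\ell<2$.

\subsection{Nondegeneracy at fixed wavenumber}

\begin{proposition}\label{prop:iso}
Let $\ell\ge1$ and let $p$ be admissible. Then $(z,\kappa)\mapsto\cL_p(z,\kappa,0)$ is an isomorphism from $\mathcal X\times\R$ onto $\mathcal Y$. If $\ell>1$, then $\ker\cL_p$ is a line, spanned by a solution in $\cC^\circ$.
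\end{proposition}
\begin{proof}
The map in the statement is Fredholm of index zero, so for the first assertion we need only injectivity.

Let $\ell>1$. The functions $p_t=(1-t)\sin kx+tp$, $0\le t\le1$, are admissible. Both $\cL_{p_t}$ and the map $(z,\kappa,\mu)\mapsto(\delta,\nu)\in C^1[0,\ell]\times\R$ depend continuously on $t$ in operator norm. Let $\mathcal T$ be the set of those $t$ for which $\ker\cL_{p_t}$ contains a nonzero element of $\cC$.

At $t=0$ we have $U=4k^{-2}\sin^2(\frac k2)\sin kx$. With $\vartheta=\frac k2\cot\frac k2\in(0,1)$, the triple $(0,-2\vartheta,1)$ solves \eqref{L}. For it, $\delta=\vartheta x$, $\nu=1-\vartheta$ and $S=1$. Hence $0\in\mathcal T$.

If $t\in\mathcal T$, then by Proposition~\ref{prop:strict} the elements of $\cC$ form a nonempty, open and closed subset of the unit sphere of $\ker\cL_{p_t}$. This subset contains no pair of opposite points, because $S>0$ on it. The sphere is therefore disconnected, and the kernel is a line.

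Now let $t_j\to t$. Each $\ker\cL_{p_{t_j}}$ is nontrivial, since the index is $1$. As $\cL_{p_t}$ is Fredholm, any sequence of unit vectors in these kernels has a subsequence converging to a unit vector in $\ker\cL_{p_t}$. Since $\cC$ is closed, so is $\mathcal T$. If $t\in\mathcal T$, the limit lies in $\pm\cC^\circ$, and so do the approximating vectors for large $j$. Thus $\mathcal T$ is also open, and $\mathcal T=[0,1]$. Consequently $\ker\cL_p$ is spanned by a solution with $S>0$. For this solution $\mu>0$ by \eqref{meanS}, which proves injectivity.

Let $\ell=1$ and $\cL_p(z,\kappa,0)=0$. Every $2$-periodic $g$ satisfies $\Delta g(x+1)=-\Delta g(x)$. It follows that $U(x+1)=-U(x)$, and then from \eqref{L} that $z(x)+z(x+1)$ is constant, hence zero. Thus $z/U$ is $1$-periodic and $S$ is constant. As $p(x+1)=p(x-1)$, identity \eqref{wronskian} gives $\delta'=0$. Therefore $\delta=0$, so $\kappa=0$ and $z=0$.
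\end{proof}

\section{Existence, classification, and further results}\label{sec:global}

\subsection{Compactness and continuation from the harmonic chain}
Fix $\ell\ge1$ and $m<M$ in $J$. The force laws
\[
f_t(r)=(1-t)r+tf(r)\,,\qquad0\le t\le1\,,
\]
all satisfy \eqref{range}. Let $\mathcal W_t$ be the set of pairs $(\sigma,u)$ given by centred wavetrains for $f_t$ with $u(0)=M$ and $u(\ell)=m$.

\begin{proposition}[Compactness of centred wavetrains]\label{prop:compact}
If $t_j\to t$ and $(\sigma_j,u_j)\in\mathcal W_{t_j}$, then a subsequence converges in $\R\times C^2$ to an element of $\mathcal W_t$.
\end{proposition}
\begin{proof}
By \eqref{gy},
\[
I(y):=\int_0^\ell K(x,y)\dd x=1-(1-y)_+^2-(y-\eps)_+^2\,.
\]
Put $\hat y=y\wedge(\ell-y)$. If $\hat y\le\frac12$, then $I(y)\ge2\hat y(1-\hat y)\ge\hat y$, and otherwise $I(y)\ge\frac12$. Since $K(x,y)\le2\hat y\wedge1$, we have $K(x,y)\le2I(y)$.

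Let $v_j=f_{t_j}(u_j)$. From $\sigma_j|u_j'(x)|=\int_0^\ell K(x,y)|v_j'(y)|\dd y$ on $[0,\ell]$ we deduce
\[
\sigma_j(M-m)=\int_0^\ell I\,|v_j'|=\int_0^\ell I'v_j\,,\qquad|u_j'|\le2(M-m)\,.
\]
Along a subsequence, $u_j$ converges uniformly to an even Lipschitz function $u$, nonincreasing on $[0,\ell]$, with $u(0)=M$ and $u(\ell)=m$. Then $v_j\to v=f_t(u)$ uniformly, where $v$ is Lipschitz, nonconstant and nonincreasing on $[0,\ell]$. Hence $\sigma_j\to\sigma=(M-m)^{-1}\int_0^\ell I|v'|>0$. Equation \eqref{scaled} now gives convergence in $C^2$, and $(\sigma,u)\in\mathcal W_t$ by Lemma~\ref{lem:symmetry}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (1) is Lemma~\ref{lem:symmetry}(2).

For (2), let $u_*=\frac{M+m}2+\frac{M-m}2\cos kx$ and consider the $C^1$ map
\[
(t,\sigma,z)\longmapsto\sigma(u_*+z)''-\Delta f_t(u_*+z)\in\mathcal Y\,,
\]
defined for those $z\in\mathcal X$ for which $u_*+z$ takes values in $J$. At a point of $\mathcal W_t$, its derivative in $(\sigma,z)$ is an isomorphism by Proposition~\ref{prop:iso}. The implicit function theorem gives a unique local branch of zeros, parametrised by $t$. This branch consists of centred wavetrains, since the condition $-u'/\sin kx>0$ is open among even periodic $C^2$ functions.

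Each $\mathcal W_t$ is thus discrete. It is compact by Proposition~\ref{prop:compact}, hence finite. The same proposition shows that, for $t'$ near $t$, every element of $\mathcal W_{t'}$ lies on one of the branches through $\mathcal W_t$; in particular $\mathcal W_{t'}$ is empty if $\mathcal W_t$ is. The cardinality of $\mathcal W_t$ is therefore locally constant, and so constant on $[0,1]$.

At $t=0$ the equation is $\sigma u'=\Lambda*u'$. Convolution with $\Lambda$ multiplies $\sin jkx$ by $\sigma^{(j)}=4\sin^2(\frac{jk}2)/(jk)^2$, and $\sigma^{(j)}<\sigma^{(1)}$ for $j\ge2$. A centred wavetrain has $\int_0^\ell u'\sin kx\dd x<0$, so $\sigma=\sigma^{(1)}$ and $u=u_*$. Thus $\mathcal W_0$ has exactly one element, and so has $\mathcal W_1$.

For (3), return to the variable $\theta$ and write $u=\frac{M+m}2+\frac{M-m}2\cos\theta+z$, with $z$ even, $2\pi$-periodic and vanishing at $0$ and $\pi$. The map $(k,m,M,\omega,z)\mapsto\omega^2u''-\Delta_kf(u)$ is $C^1$ for $z\in C^2$, with values in the even continuous functions of mean zero. Indeed, its derivative in $k$ involves only translates of $f'(u)u'$, and its derivative in $u$ is norm continuous because the unit ball of $C^2$ is equicontinuous. By Proposition~\ref{prop:iso}, the implicit function theorem applies in $(\omega,z)$ at every centred wavetrain. By (2), the resulting local $C^1$ branches coincide with the map in the statement.
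\end{proof}

\subsection{The full kernel and the four-parameter family}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
The three pairs in the statement solve \eqref{linearised}. They are independent, since $u'$ is odd, whereas $\partial_Mu$ and $\partial_mu$ are even and take the values $(1,0)$ and $(0,1)$ at $\theta=0,\pi$.

Given a solution $(\dot\omega,z)$, split $z$ into its even and odd parts. The even part solves \eqref{linearised} with the same $\dot\omega$. After subtracting a combination of $(\partial_m\omega,\partial_mu)$ and $(\partial_M\omega,\partial_Mu)$, it vanishes at $0$ and $\pi$, and the remaining pair is zero by Proposition~\ref{prop:iso}.

In the variable $x$, the odd part satisfies $z_{\rm o}=\Lambda*(az_{\rm o})$, as does $U=-u'$. Let $\lambda=\min_{[0,\ell]}z_{\rm o}/U$ and $h=z_{\rm o}-\lambda U$. Then $h=\Lambda*(ah)$ and $h\ge0$ on $[0,\ell]$. If $ah\not\equiv0$, Lemma~\ref{lem:positive} gives $h/U>0$ on $[0,\ell]$, contrary to the choice of $\lambda$. Hence $h=0$.
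\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
The parametrisation follows from Theorem~\ref{thm:main} and the correspondence between \eqref{ansatz} and \eqref{profile}. By Lemma~\ref{lem:symmetry}, a wavetrain has exactly two critical points per period, both nondegenerate. This property is open in $C^2_{\rm per}$, so every nearby periodic solution is a wavetrain and belongs to the family.
\end{proof}

\subsection{Frequency response}

\begin{proof}[Proof of Proposition~\ref{prop:frequency}]
Here $\ell\ge2$. Differentiating \eqref{profile} in $k$ at fixed $(m,M)$ and using \eqref{dictionary}, we obtain a solution of \eqref{L} with $\kappa=2\partial_k\omega/\omega$ and $\mu=-1/k$. By Proposition~\ref{prop:iso}, it is a multiple of a solution in $\cC^\circ$. For the latter, $\nu>0$ by \eqref{conelong}, and $D>0$ by \eqref{conelong} and \eqref{outer}. Hence \eqref{meanS} gives
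\[
\frac{k\,\partial_k\omega}\omega=-\frac\kappa{2\mu}=\frac{D}{D+\ell\nu}\in(0,1)\,.\qedhere
\]
\end{proof}

\end{document}
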